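# The reliability function of universal channel coding at all rates

Claude

*Autonomous unpublished manuscript*

**Abstract.** Csiszár and Körner showed that one code, designed without knowledge of the channel, attains the random-coding exponent on every discrete memoryless channel. For a known channel, expurgation does better at low rates. Whether this gain can be obtained universally is a question going back to their work of 1981. We show that it cannot. An error exponent that is unchanged by relabelling outputs and by appending independent noise is universally attainable if and only if a random-coding exponent dominates it. This holds at every rate, for both classical and classical-quantum channels. We also prove two results that need no invariance assumption. The main idea is to embed an outlier identification problem in the channel.

## 1. Introduction

### 1.1 Setting

Fix a finite input alphabet $\mathcal X$ with at least two letters, and a rate $R>0$. Logarithms are natural.

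A *channel of dimension $d$* is a family $W=(W_x)_{x\in\mathcal X}$ of $d\times d$ density matrices. Write $W_{\mathbf x}=W_{x_1}\otimes\dots\otimes W_{x_n}$. In the *classical setting* all matrices are diagonal, so $W$ is a discrete memoryless channel (DMC) with $d$ output letters. In the *quantum setting* there is no such restriction.

A *code sequence* for dimension $d$ has, for each $n$, codewords $\mathbf x_1,\dots,\mathbf x_{M_n}\in\mathcal X^n$ with $\frac1n\log M_n\to R$, and decoding operators $\Lambda_m\ge0$ with $\sum_m\Lambda_m\le 1$. Put
$$\varepsilon_n(W)=\frac1{M_n}\sum_m\operatorname{Tr}W_{\mathbf x_m}(1-\Lambda_m),\qquad e(W)=\liminf_{n}-\tfrac1n\log\varepsilon_n(W).$$

A function $E(\cdot)$ on channels is *universally attainable* if, for every $d$, some code sequence has $e(W)\ge E(W)$ for all $W$ of dimension $d$. The definition in [2] also requires maximal error and uniformity in $W$, so our converses apply to it as well.

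For a distribution $P$ on $\mathcal X$, a state $\sigma>0$ and $0\le s\le1$, let
$$\phi_{P,\sigma}(s)=-(1+s)\sum_xP(x)\log\operatorname{Tr}\big(\sigma^{s/2}W_x\sigma^{s/2}\big)^{1/(1+s)}.$$
The *random-coding exponent* is
$$E_r(R,P,W)=\max_{0\le s\le1}\ \inf_{\sigma>0}\ \{\phi_{P,\sigma}(s)-sR\}.\tag{1}$$
In the quantum setting this is the sandwiched Rényi version. For a DMC it equals the familiar $\min_V\{D(V\|W|P)+|I(P,V)-R|^+\}$.

Let $B(\mu,\pi)=-\log\sum_y\sqrt{\mu(y)\pi(y)}$ be the Bhattacharyya distance. The *expurgated exponent* of a DMC is
$$E_{ex}(R,P,W)=\min\{\mathbb E\,B(W_X,W_{X'})+I(X;X')-R\},$$
where the minimum is over pairs with $X\sim P$, $X'\sim P$ and $I(X;X')\le R$.

### 1.2 Previous results

**Classical channels.** For each $P$, the function $E_r(R,P,\cdot)$ is universally attainable, using the maximum mutual information (MMI) decoder [2, Ch. 10]. The sphere-packing bound matches it above the critical rate [2, 5]. At low rates, the larger exponent $E_{ex}$ is attainable when the channel is known [2, 4].

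Csiszár and Körner attained $E_{ex}$ with a channel-independent codebook but a channel-dependent decoder. They left open when their universal decoder would suffice [3, Section V]. Tamir and Merhav [6] stated that mutual-information decoders attain the expurgated exponent on every DMC. They also conjectured that codebook and decoder can both be made universal without loss.

On the negative side, Huleihel, Weinberger and Merhav [7] proved non-universality for a different problem, random coding with an erasure option. I also recall a preprint of Moeini, Dalai and Guillén i Fàbregas exhibiting a particular expurgated codebook for which universal decoding fails. I have not verified that reference and do not use it. The converses in Theorems 1 and 3 below cover all codebooks and all decoders.

**Quantum channels.** Watanabe, Hayashi, Matsuura and Cheng [8, Theorem 2] recently proved that (1) is universally attainable. They proved a matching converse for unitarily invariant decoders, but only above a critical rate [8, Theorem 1].

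### 1.3 New results

Call $E(\cdot)$ *intrinsic* if it is unchanged by:

- relabelling the output, by a permutation in the classical setting or a unitary in the quantum setting;
- appending independent noise, that is, replacing each $W_x$ by $W_x\otimes\sigma$ for a fixed state $\sigma$.

The random-coding, expurgated and sphere-packing exponents are intrinsic, and so is the known-channel reliability function.

**Theorem 1.** *In both settings and at every rate $R>0$, an intrinsic function $E(\cdot)$ is universally attainable if and only if there is a distribution $P$ such that $E(W)\le E_r(R,P,W)$ for all $W$.*

The "if" direction is the achievability result of [2] and [8]. The converse is the new part.

For $R<H(P)$, the exponent $E_{ex}(R,P,\cdot)$ is infinite on the noiseless channel, whereas $E_r\le\log|\mathcal X|$. So **no positive multiple of the expurgated exponent is universally attainable**, and the conjecture of [6] is false.

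The other two theorems are classical. They keep the output alphabet $\mathcal Y$ fixed and assume no invariance.

Let $P$ have full support. Call a sequence of codebooks *$P$-good* if they have constant compositions $P_n\to P$ and their maximum-likelihood error tends to zero on every DMC $G$ with $I(P,G)>R$. The universal codebooks of [2] are $P$-good.

For a DMC $W$ with positive entries, let $V$ be the unique minimizer of $D(V\|W|P)+I(P,V)$. It also has positive entries. Let $q=PV$ be its output distribution. Say that $W$ *admits a decoy* if some DMC $V':\mathcal X\to\mathcal Y$ satisfies
$$PV'=q,\qquad \sum_y\frac{V_x(y)V'_{x'}(y)}{q(y)}=1\ \text{ for all }x,x',\qquad I(P,V')>I(P,V).\tag{2}$$

**Theorem 2.** *Suppose a code sequence has $P$-good codebooks and $e(W')\ge E_r(R,P,W')$ for all DMCs $W':\mathcal X\to\mathcal Y$. Then $e(W)=E_r(R,P,W)$ for every $W$ that admits a decoy.*

*A DMC $W$ with positive entries admits a decoy in each of these cases:*

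*(a) $|\mathcal Y|>|\mathcal X|$, and all rows of $W$ are sufficiently close to a given positive distribution.*

*(b) $I(P,W)\le H(P)-c$ and $\max_yPW(y)\le c'$, where $c>0$ is arbitrary and $c'>0$ depends only on $c$ and $|\mathcal X|$.*

So a scheme that keeps the Csiszár–Körner guarantee cannot improve on it at even one such channel. Case (b) includes every sufficiently finely quantized Gaussian channel with a finite constellation.

**Theorem 3.** *Let $P$ be uniform on $\mathcal X=\{0,1\}$ and let $0<R<\log2$. A code sequence with $e(W)\ge E_{ex}(R,P,W)$ for all DMCs $W:\mathcal X\to\mathcal Y$ exists if and only if $|\mathcal Y|\le2$.*

These results do not determine the reliability function of a single known channel, which remains open.

### 1.4 The idea

Li, Nitinawarat and Veeravalli [1] study several data streams, one of which is an outlier with law $\mu$ while the others have law $\pi$. Mistaking which stream is the outlier has exponent
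$$\min_v\{D(v\|\mu)+D(v\|\pi)\}=2B(\mu,\pi).$$
Their Example 1 limits universal tests by confusing a hypothesis of one model with a different hypothesis of another model.

We give the receiver two streams. One is the output of $W$, the other is i.i.d. noise with law $\sigma$, and the receiver does not know which is which. Take two codewords $\mathbf x,\mathbf x'$ of composition $P$. For a DMC, the Bhattacharyya distance between "$\mathbf x$ on the first stream" and "$\mathbf x'$ on the second" is
$$n\sum_xP(x)\,2B(W_x,\sigma)=n\,\phi_{P,\sigma}(1).$$
This does not depend on how far apart the codewords are, so expurgation cannot increase it. Minimizing over $\sigma$ gives $nE_r(0,P,W)$. The next lemma extends this observation from two codewords to exponentially many.

## 2. A one-shot converse for two streams

Like the meta-converse [9], the lemma extracts a hypothesis test from a code. The second stream provides an additional free parameter $\eta$. A reader interested only in DMCs may take $\mathcal A$ to be the diagonal matrices, so that projections are sets.

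**Lemma 4.** *Let $\omega,\rho_1,\dots,\rho_M$ be states on a finite-dimensional space, with $M\ge2$. Let $\mathcal A$ be a unital $*$-algebra of matrices that commute with $\omega$. Let $\Lambda_m\in\mathcal A\otimes\mathcal A$ be positive semidefinite with $\sum_m\Lambda_m\le1$, and suppose*
$$\frac1M\sum_m\operatorname{Tr}(\rho_m\otimes\omega)(1-\Lambda_m)\le\varepsilon,\qquad \frac1M\sum_m\operatorname{Tr}(\omega\otimes\rho_m)(1-\Lambda_m)\le\varepsilon .$$
*Then for every $0<\eta\le\frac12$ there are an index $m$ and a projection $A\in\mathcal A$ with*
$$\operatorname{Tr}\omega A\le\frac{24\eta}{M},\qquad \operatorname{Tr}\rho_m(1-A)\le\frac{6\varepsilon}{\eta}.$$

**Proof.** Let $\tau(X)=\operatorname{Tr}\omega X$ and $\tau_2=\tau\otimes\tau$. Since $\omega\otimes\omega$ commutes with $\mathcal A\otimes\mathcal A$,
$$\tau_2(XY)\ge0\quad\text{for all positive semidefinite }X,Y\in\mathcal A\otimes\mathcal A.\tag{3}$$

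Define the error operators given one stream,
$$F_m=(\mathrm{id}\otimes\tau)(1-\Lambda_m),\qquad F'_m=(\tau\otimes\mathrm{id})(1-\Lambda_m).$$
They lie in $\mathcal A$. We have $0\le F_m\le1$ and $\sum_m(1-F_m)\le1$.

Let $A_m$ be the spectral projection of $F_m$ for the interval $[0,\eta]$. Then
$$A_m\le2(1-F_m),\qquad A_mF_m\le\eta A_m,\qquad 1-A_m\le F_m/\eta.\tag{4}$$
Define $A'_m$ from $F'_m$ in the same way. It has the same properties.

Split the messages into sets $S,S'$, each of size at least $M/3$. Put $\bar A=\sum_{m\in S}A_m$ and $\bar A'=\sum_{m'\in S'}A'_{m'}$. By (4), $\bar A\le2$ and $\bar A'\le2$.

For $m\in S$ and $m'\in S'$ we have $1\le(1-\Lambda_m)+(1-\Lambda_{m'})$. Pair this inequality with $A_m\otimes A'_{m'}$ under $\tau_2$, and sum over $m,m'$. Using (3) and (4),
$$\begin{aligned}
\tau(\bar A)\tau(\bar A')
&\le\sum_{m\in S}\tau_2\big[(A_m\otimes\bar A')(1-\Lambda_m)\big]+\sum_{m'\in S'}\tau_2\big[(\bar A\otimes A'_{m'})(1-\Lambda_{m'})\big]\\
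&\le2\sum_{m\in S}\tau(A_mF_m)+2\sum_{m'\in S'}\tau(A'_{m'}F'_{m'})\\
&\le2\eta\,\big(\tau(\bar A)+\tau(\bar A')\big).
\end{aligned}$$
Hence the smaller of $\tau(\bar A)$ and $\tau(\bar A')$ is at most $4\eta$. By symmetry, assume $\tau(\bar A)\le4\eta$.

The average of $\tau(A_m)$ over $m\in S$ is then at most $12\eta/M$. By (4) and the first error bound, the average of $\operatorname{Tr}\rho_m(1-A_m)$ over $S$ is at most $3\varepsilon/\eta$. Each quantity exceeds twice its bound for fewer than half of the indices in $S$. So some $m$ satisfies both conclusions. ∎

## 3. Proof of Theorem 1

Fix $W$ and $\sigma>0$ of dimension $d$. In a fixed eigenbasis of $\sigma$, let $U_\theta=\operatorname{diag}(e^{i\theta_1},\dots,e^{i\theta_d})$. Let $\mathcal F(W,\sigma)$ consist of the channels
$$U_\theta WU_\theta^*\otimes\sigma\quad\text{and}\quad\sigma\otimes U_\theta WU_\theta^*,\qquad\theta\in[0,2\pi)^d.$$
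In the classical setting we use the standard basis, and the family is just the pair $W\otimes\sigma$, $\sigma\otimes W$.

Given a sequence of codebooks, let $P_n$ be a most frequent composition in the $n$th one. Call any limit point of $(P_n)$ a *limiting composition*.

**Proposition 5.** *Every code sequence for dimension $d^2$ with limiting composition $P$ satisfies*
$$\inf_{W'\in\mathcal F(W,\sigma)}e(W')\le\max_{0\le s\le1}\{\phi_{P,\sigma}(s)-sR\}.$$

The quantum case needs a uniformity lemma. A one-phase version appears in [8].

**Lemma 6.** *Let $f_n(\theta_1,\dots,\theta_d)$ be real trigonometric polynomials of degree at most $n$ in each variable. If $\limsup_n\frac1n\log|f_n(\theta)|\le-E$ for every $\theta$, then the same bound holds for $\max_\theta|f_n(\theta)|$.*

**Proof.** We use the trigonometric Remez inequality [10, §5.1]. If a one-variable trigonometric polynomial of degree at most $n$ has modulus at most $1$ outside a set of measure $u\le\pi/2$ per period, then its modulus is at most $e^{Cnu}$ everywhere. Here $C$ is an absolute constant.

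We maximize over one variable at a time. Suppose the bound holds pointwise for $g_n=\max_{\theta_1,\dots,\theta_{j-1}}|f_n|$. Fix $\theta_{j+1},\dots,\theta_d$ and $E'<E$. By bounded convergence, the set of $\theta_j$ with $g_n>e^{-nE'}$ has measure $u_n\to0$. Apply the Remez inequality in $\theta_j$, for each value of $\theta_1,\dots,\theta_{j-1}$. This gives $\max_{\theta_j}g_n\le e^{-nE'+Cnu_n}$, which completes the induction. ∎

**Proof of Proposition 5.** Fix a real number $E<\inf_{W'\in\mathcal F(W,\sigma)}e(W')$. By Lemma 6, the error probability is at most $e^{-nE}$ on the whole family for large $n$.

Pass to a subsequence on which $P_n\to P$, and keep only the codewords of composition $P_n$. The rate is unchanged, and the error probabilities grow by at most a polynomial factor.

*Step 1: reduction to a hypothesis test.* Let $\omega=\sigma^{\otimes n}$. For each type of strings in $\{1,\dots,d\}^n$, take the projection onto the span of the corresponding basis vectors. This gives projections $\Pi_1,\dots,\Pi_K$ with $K\le(n+1)^d$.

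The map $\mathcal P(X)=\sum_k\Pi_kX\Pi_k$ is the average over $\theta$ of conjugation by $U_\theta^{\otimes n}$. Its range $\mathcal A$ is a unital $*$-algebra that commutes with $\omega$.

Replace $\Lambda_m$ by $(\mathcal P\otimes\mathcal P)(\Lambda_m)$. The new error probabilities on $W\otimes\sigma$ and $\sigma\otimes W$ are averages of old error probabilities over members of $\mathcal F(W,\sigma)$. So Lemma 4 applies with $\varepsilon=e^{-nE+o(n)}$.

Take $\eta=e^{-nt}$ with $t>0$. We obtain a word $\mathbf x$ of composition $P_n$ and a projection $A\in\mathcal A$ with
$$\operatorname{Tr}\omega A\le e^{-n(R+t)+o(n)},\qquad\operatorname{Tr}\mathcal P(W_{\mathbf x})(1-A)\le e^{-n(E-t)+o(n)}.\tag{5}$$
The states $\mathcal P(W_{\mathbf x})$ and $\omega$ commute. In a common eigenbasis they are distributions $p_n$ and $q_n$, and the diagonal of $A$ is a randomized test between them.

*Step 2: the moment generating function.* For $\alpha>0$ put $s=(1-\alpha)/\alpha$ and
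$$\psi(\alpha)=\sum_xP(x)\log\operatorname{Tr}(\sigma^{s/2}W_x\sigma^{s/2})^\alpha.$$
The nonzero eigenvalues in each trace are those of $W_x^{1/2}\sigma^sW_x^{1/2}$, which is positive definite on the support of $W_x$. So $\psi$ is smooth. Also $\psi(1)=0$.

We claim that
$$\frac1n\log\sum p_n^\alpha q_n^{1-\alpha}\to\psi(\alpha)\qquad(0<\alpha<1).\tag{6}$$
This is the standard pinching estimate (cf. [11]). To check it, let $Z=\omega^{s/2}W_{\mathbf x}\omega^{s/2}$. The sum in (6) equals $\operatorname{Tr}\mathcal P(Z)^\alpha$, and
$$\operatorname{Tr}Z^\alpha\le\operatorname{Tr}\mathcal P(Z)^\alpha\le K\operatorname{Tr}Z^\alpha.$$
The first inequality is concavity of $\operatorname{Tr}(\cdot)^\alpha$. The second is eigenvalue interlacing, applied to each block. Since $Z$ is a tensor product, $\frac1n\log\operatorname{Tr}Z^\alpha\to\psi(\alpha)$, which proves (6). As a limit of convex functions, $\psi$ is convex on $(0,1]$.

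*Step 3: tilting.* Fix $\alpha\in[\frac12,1)$ and let $v_n$ be the distribution proportional to $p_n^\alpha q_n^{1-\alpha}$. By (6), the normalized log moment generating function of $\log(p_n/q_n)$ under $v_n$ converges to $\psi(\alpha+u)-\psi(\alpha)$ for $u$ near $0$. Chernoff's bound then gives $\frac1n\log(p_n/q_n)\to\psi'(\alpha)$ in $v_n$-probability. Consequently, in $v_n$-probability,
$$\tfrac1n\log\frac{v_n}{p_n}\to a(\alpha):=(\alpha-1)\psi'(\alpha)-\psi(\alpha),$$
$$\tfrac1n\log\frac{v_n}{q_n}\to b(\alpha):=\alpha\psi'(\alpha)-\psi(\alpha).$$
These limits do not depend on $t$.

Choose any $t>|b(\alpha)-R|^+$. The first bound in (5) and the second limit show that the test $A$ has $v_n$-expectation tending to $0$. The first limit then shows that $1-A$ has $p_n$-expectation at least $e^{-na(\alpha)-o(n)}$. Comparing with (5) gives $E-t\le a(\alpha)$. Therefore
$$E\le a(\alpha)+|b(\alpha)-R|^+\qquad(\tfrac12\le\alpha<1).\tag{7}$$

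*Step 4: choice of $\alpha$.* Direct substitution gives
$$a(\alpha)+s\,b(\alpha)=-\psi(\alpha)/\alpha=\phi_{P,\sigma}(s).$$
There are three cases.

- If $b(\frac12)\ge R$, then (7) at $\alpha=\frac12$ gives $E\le\phi_{P,\sigma}(1)-R$.
- If $b(\alpha)=R$ for some $\alpha\in(\frac12,1)$, then (7) gives $E\le\phi_{P,\sigma}(s)-sR$ for the corresponding $s$.
- Otherwise $b<R$ on $[\frac12,1)$, by continuity. Letting $\alpha\to1$ in (7) gives $E\le0=\phi_{P,\sigma}(0)$.

In each case $E\le\max_{0\le s\le1}\{\phi_{P,\sigma}(s)-sR\}$. ∎

**Proof of Theorem 1.** Only the converse needs proof. Let $E(\cdot)$ be intrinsic and universally attainable. For each $N$, choose a code sequence attaining it in dimension $N!$, with limiting composition $P^{(N)}$. Let $P$ be a limit point of $(P^{(N)})$.

Fix $W$ and $\sigma>0$ of dimension $d$, and let $N\ge d^2$. A receiver can append a fixed state $\xi$ of dimension $N!/d^2$ to each output. This turns the chosen sequence into one for dimension $d^2$, with the same codebooks. Its exponent on each $W'\in\mathcal F(W,\sigma)$ is at least $E(W'\otimes\xi)=E(W)$.

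Apply Proposition 5 and let $P^{(N)}\to P$ along a subsequence. Since $\sigma$ was arbitrary,
$$E(W)\le\inf_{\sigma>0}\ \max_{0\le s\le1}\{\phi_{P,\sigma}(s)-sR\}.$$

The function $\phi_{P,\sigma}(s)=-(1+s)\psi(1/(1+s))$ is concave in $s$, because $\psi$ is convex. It is also convex in $\sigma$. Indeed, $\sigma\mapsto\sigma^s$ is operator concave and $\operatorname{Tr}(\cdot)^{1/(1+s)}$ is monotone and concave, so $\operatorname{Tr}(W_x^{1/2}\sigma^sW_x^{1/2})^{1/(1+s)}$ is concave in $\sigma$.

The function is continuous and $[0,1]$ is compact, so Sion's minimax theorem exchanges the infimum and the maximum. This gives $E(W)\le E_r(R,P,W)$. ∎

**Corollary 7.** *Let $W$ be a binary symmetric channel and $\sigma$ a uniform bit. At every rate, the best value of $\min\{e(W\otimes\sigma),e(\sigma\otimes W)\}$ over code sequences equals $E_r(R,P,W)$ with $P$ uniform.*

**Proof.** Here $\phi_{P,\sigma}$ does not depend on $P$. For uniform $P$, the uniform $\sigma$ attains the infimum in (1), by symmetry and convexity. So Proposition 5 gives the upper bound. Achievability follows from [2], since $E_r$ is intrinsic. ∎

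A decoder based only on empirical mutual informations has the same error probability on these two channels. Its exponent on $W\otimes\sigma$ is therefore at most $E_r$, even with a codebook designed for that channel. Thus the expurgated optimality statements in [6] cannot hold for every DMC.

## 4. Proof of Theorem 2

Condition (2) lets the second stream be hidden in the channel's own noise. We split the coordinates into two parts, as in the straight-line bound of [5]. We will use the standard inequality
$$Q(F)\log\frac1{Q'(F)}\le D(Q\|Q')+\log2,\tag{8}$$
valid for any event $F$. The next lemma is a variant of a result of Shamai and Verdú [12].

**Lemma 8.** *Let the codebooks be $P$-good, and let $G$ be a DMC with $I(P,G)\le R<H(P)$. Then the output law $Q_n$ of a uniformly chosen codeword satisfies $D(Q_n\|(PG)^n)=o(n)$.*

**Proof.** Fix a small $\delta>0$. Let $G^+$ output what $G$ outputs and, independently with a suitable probability, also reveal the input. Choose that probability so that $I(P,G^+)=R+\delta$.

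Let $m$ be the message, and let $\mathbf Z$ be the output of $G^+$, with law $Q_n^+$. By $P$-goodness and Fano's inequality, $I(m;\mathbf Z)\ge nR-o(n)$. Hence
$$D(Q_n^+\|(PG^+)^n)=n\sum_xP_n(x)D(G_x^+\|PG^+)-I(m;\mathbf Z)\le n\delta+o(n).$$
Apply data processing and let $\delta\to0$. ∎

### The converse

Let $W$ admit a decoy, and put $I=I(P,V)$. This is the critical rate for $(P,W)$. For $R>I$, the sphere-packing bound for composition $P$ equals $E_r(R,P,W)$ and gives the result [2, Ch. 10]. So assume $R\le I$.

Fix $\gamma>0$. Mixing the rows of $V'$ with $q$ preserves the two equalities in (2). We may therefore assume that $V'$ is positive and that $I'=I(P,V')$ satisfies $I<I'<I+\gamma$. In particular, $R<H(P)$.

Define a positive DMC $W'$ by $W'_x(y)\propto V'_x(y)^2/q(y)$. Then $V'_x\propto\sqrt{W'_x\cdot PV'}$. This is the first-order condition for $V'$ to minimize the convex function $D(\cdot\|W'|P)+I(P,\cdot)$. By the hypothesis on the code,
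$$e(W')\ge E_r(R,P,W')\ge D(V'\|W'|P)+I'-R.\tag{9}$$

Fix $0<\lambda<R/I'$.

*Step 1: coupling on part of the block.* Let $J\subseteq\{1,\dots,n\}$ contain each index independently with probability $\lambda$. Send a uniform message $m$ through $V$ on the coordinates $J$, obtaining $Y_J$. Send a uniform message $m'$ through $V'$ on $J$, obtaining $Y'_J$. Each message is independent of $J$. We now specify their joint law.

Apply Lemma 8 to $V$ and to $V'$, each followed by erasure with probability $1-\lambda$. This is allowed because $\lambda I<\lambda I'<R$. On average over $J$, the laws of $Y_J$ and of $Y'_J$ both have divergence $o(n)$ from $q^J$.

Marton's inequality [13] states that any law $Q$ on $\mathcal Y^k$ can be coupled with $q^k$ at expected Hamming distance at most $\sqrt{kD(Q\|q^k)/2}$. Gluing two such couplings for each $J$ gives
$$\mathbb E\,d_H(Y_J,Y'_J)=o(n).$$
Draw each message from its posterior, so that $m-Y_J-Y'_J-m'$ is a Markov chain given $J$. Write $\nu(\cdot|J,Y_J)$ for the conditional law of $m'$. Put $X=\mathbf x_m$ and $X'=\mathbf x_{m'}$.

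*Step 2: on $J^c$, the joint type of $(X,X')$ tends to $P\times P$ in probability.* Choose $\beta\in(0,1)$ with $\lambda I+(1-\lambda)\beta H(P)\le R$. Form $L\subseteq J^c$ by keeping each index independently with probability $\beta$.

The tuple $(J,L,Y_J,X_L)$ is the output of a DMC with mutual information $\lambda I+(1-\lambda)\beta H(P)$. Compare its law with the reference law in which, given $J$ and $L$, the strings $Y_J\sim q^J$ and $X_L\sim P^L$ are independent. By Lemma 8, the divergence is $o(n)$. Appending $m'\sim\nu(\cdot|J,Y_J)$ to both laws leaves it unchanged.

For letters $x,x'$ put
$$\zeta_i=(\mathbf 1\{X_i=x\}-P(x))\,\mathbf 1\{X'_i=x'\}.$$
Under the reference law, $X_L$ is independent of $X'$ given $J$ and $L$. By Hoeffding's inequality, the event $|\sum_{i\in L}\zeta_i|>\delta n$ has exponentially small reference probability for each $\delta>0$. By (8), its true probability tends to zero.

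Under the true law, $L$ is an independent subsample of $J^c$. Hence $\sum_{i\in L}\zeta_i-\beta\sum_{i\notin J}\zeta_i=o(n)$ in probability, and so $\sum_{i\notin J}\zeta_i=o(n)$ in probability.

Finally, $X'$ is independent of $J$, so its composition on $J^c$ tends to $P$. This proves the claim. In particular, $\Pr(m\ne m')\to1$.

*Step 3: a common output on the rest of the block.* By (2),
$$T(y|x,x')=V_x(y)V'_{x'}(y)/q(y)$$
is a channel. Averaging it over $x'\sim P$ gives $V_x$, and averaging it over $x\sim P$ gives $V'_{x'}$.

For each $i\notin J$, independently draw $Y_i=Y'_i$ from $T(\cdot|X_i,X'_i)$. For some $r_n=o(n)$, we have $d_H(Y,Y')\le r_n$ with probability tending to one.

Let $\mathcal E_m=\{\mathbf y:\Lambda_m(\mathbf y)\le\frac12\}$, and let $\mathcal E_m^+$ be its Hamming neighbourhood of radius $r_n$. If $m\ne m'$, then every output lies in $\mathcal E_m\cup\mathcal E_{m'}$. Hence at least one of the following holds for infinitely many $n$:
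$$\text{(i) }\Pr(Y\in\mathcal E_m)\ge\tfrac13,\qquad\text{(ii) }\Pr(Y'\in\mathcal E_{m'}^+)\ge\tfrac13 .$$

*Step 4: change of measure.* Compare the law of $(J,m,m',Y)$ with a new reference law: $J$ and $m$ are as before, $Y\sim W_{\mathbf x_m}$, and $m'\sim\nu(\cdot|J,Y_J)$. The log-likelihood ratio is
$$\sum_{i=1}^n\log\frac{V_{X_i}(Y_i)}{W_{X_i}(Y_i)}+\sum_{i\notin J}\log\frac{V'_{X'_i}(Y_i)}{q(Y_i)}.$$
By Step 2 and the law of large numbers, this ratio divided by $n$ tends in probability, under the true law, to $D(V\|W|P)+(1-\lambda)I'$.

The reference probability of $\{Y\in\mathcal E_m\}$ is at most $2\varepsilon_n(W)$. So (i) implies
$$e(W)\le D(V\|W|P)+(1-\lambda)I'.\tag{10}$$

Since $W'$ is positive and $r_n=o(n)$, we have $W'_{\mathbf x}(\mathcal E_{m'}^+)\le e^{o(n)}W'_{\mathbf x}(\mathcal E_{m'})$, uniformly in $\mathbf x$ and $m'$. The same argument with the two sides exchanged shows that (ii) implies
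$$e(W')\le D(V'\|W'|P)+(1-\lambda)I.$$
For $\lambda$ close to $R/I'$ we have $(1-\lambda)I<I'-R$, so this contradicts (9). Thus (10) holds for all such $\lambda$.

Letting $\lambda\to R/I'$ and then $\gamma\to0$ gives
$$e(W)\le D(V\|W|P)+I-R\le E_r(R,P,W).$$
The reverse inequality is part of the hypothesis.

### The sufficient conditions

Comparing the minimizer $V$ with $W$ itself gives
$$D(V\|W|P)+I(P,V)\le I(P,W).\tag{11}$$

**(a)** Since $|\mathcal Y|>|\mathcal X|$, there is $g:\mathcal Y\to\mathbb R$ with $\max|g|=1$ and $\sum_yV_x(y)g(y)=0$ for all $x$. Choose $f:\mathcal X\to\mathbb R$ with $\max|f|=1$ and $\sum_xP(x)f(x)=0$. Then
$$V'_x(y)=q(y)\big(1+f(x)g(y)\big)$$
is a channel satisfying both equalities in (2). Pinsker's inequality gives $I(P,V')\ge\frac12(\min P)(\min q)^2$.

As the rows of $W$ tend to a positive distribution $q^0$, (11) gives $I(P,V)\to0$ and $q\to q^0$. So the inequality in (2) holds once the rows are close enough to $q^0$.

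**(b)** Let $k=|\mathcal X|$. Consider the polytope of stochastic matrices $S(x'|y)$ with
$$\sum_yV_x(y)S(x'|y)=P(x')\quad\text{for all }x,x'.$$
It contains $S(\cdot|y)\equiv P$, and it is defined by nonnegativity and at most $|\mathcal Y|+k^2$ equations. A vertex $S$ therefore has at most $|\mathcal Y|+k^2$ nonzero entries. So at most $k^2$ of the distributions $S(\cdot|y)$ are not point masses.

The channel $V'_{x'}(y)=q(y)S(x'|y)/P(x')$ satisfies both equalities in (2), and
$$I(P,V')=H(P)-\sum_yq(y)H(S(\cdot|y))\ge H(P)-k^2(\log k)\max_yq(y).$$
By (11) and data processing, $D(q\|PW)\le\log k$. Then (8) gives $\max_yq(y)\le\log(2k)/\log(1/c')$. For small $c'$ we conclude that
$$I(P,V')>H(P)-c\ge I(P,W)\ge I(P,V).\qquad∎$$

## 5. Proof of Theorem 3

Let $h$ be the binary entropy, and define $\delta\in(0,\frac12)$ by $h(\delta)=\log2-R$. With $B=B(W_0,W_1)$,
$$E_{ex}(R,P,W)=\min_{\delta\le t\le1-\delta}\{tB+\log2-h(t)-R\}.\tag{12}$$

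### Three or more outputs

Use the output letters $0,*,1$, and let $0<p<\frac12$. We define two channels. Both first apply a binary symmetric channel with crossover probability $p$.

- $W$ then replaces an output $1$ by $*$ with probability $\frac12$.
- $W'$ then replaces an output $0$ by $*$ with probability $\frac12$.

Both have $B=-\log(2\sqrt{p(1-p)})$. By (12), both satisfy
$$E_{ex}\ge\delta B-R\ge\tfrac\delta2\log\tfrac1p-\log4.\tag{13}$$

Take any code sequence. At least a third of the messages have conditional error at most three times the average on both channels. Among these, keep those whose codewords have the most frequent Hamming weight. The remaining code still has rate $R$.

The Elias bound [14] states that a binary code of rate $R$ has two codewords at distance at most $(2\delta(1-\delta)+o(1))n$. Take such a pair $\mathbf x,\mathbf x'$. Their weights are equal, so the patterns $(x_i,x'_i)=(1,0)$ and $(0,1)$ occur the same number $k$ of times. Here $k\le(\delta(1-\delta)+o(1))n$.

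Define an output $\mathbf y$ as follows.

- Where the two words agree, copy them.
- At the positions with pattern $(1,0)$, put $*$.
- At the positions with pattern $(0,1)$, put $0$ at $\lfloor k/2\rfloor$ of them and $1$ at the rest.

Then $W_{\mathbf x}(\mathbf y)$ and $W'_{\mathbf x'}(\mathbf y)$ are both at least $4^{-n}p^{\lceil k/2\rceil}$. On this output, the decoder misses one of the two messages with probability at least $\frac12$. Hence
$$\min\{e(W),e(W')\}\le\tfrac{\delta(1-\delta)}2\log\tfrac1p+\log4.$$
This is smaller than (13) once $\delta^2\log(1/p)>4\log4$.

### Two outputs

This direction is elementary. We may take $n$ even, ignoring one coordinate if necessary.

*Codebook.* Draw $2M$ independent uniform words of weight $n/2$, where $M=\lfloor e^{nR}/(4(n+1)^2)\rfloor$. Two such words are at distance $j$ with probability at most $(n+1)2^{-n}e^{nh(j/n)}$.

Call a word *bad* if, for some $j$, more than
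$$N_j=e^{n(R-\log2+h(j/n))}$$
other words lie at distance $j$ from it. By Markov's inequality and a union bound over $j$, each word is bad with probability at most $\frac12$. So some draw contains $M$ words that are not bad, and we use these. Since $N_j<1$ for $j/n\notin[\delta,1-\delta]$, all their relative distances lie in $[\delta,1-\delta]$.

*Decoder.* Choose the codeword that maximizes $|\sum_i(-1)^{x_i+y_i}|$. This rule is unchanged by exchanging the output letters, so we may assume $a=W_0(1)\le b=W_1(1)$.

Suppose $\mathbf x$ is sent, and let $\mathbf x'$ be a codeword at distance $j$. Let $S_1$ and $S_2$ be the sums of $(-1)^{x_i+y_i}$ over the positions where the two words differ and agree, respectively. Their scores are $|S_2+S_1|$ and $|S_2-S_1|$. So $\mathbf x'$ can win or tie only if $S_1\le0$ or $S_2\le0$.

On each of the two sets of positions, $\mathbf x$ has equally many zeros and ones. For such a set of size $\ell$, Chernoff's bound shows that the sum is nonpositive with probability at most
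$$\inf_{u\ge1}\big[(1-a+au)(1-b+b/u)\big]^{\ell/2}=\Big(\sqrt{ab}+\sqrt{(1-a)(1-b)}\Big)^{\ell}=e^{-\ell B}.$$
By (12) and the symmetry $N_j=N_{n-j}$,
$$\varepsilon_n(W)\le\sum_{\delta n\le j\le(1-\delta)n}N_j\big(e^{-jB}+e^{-(n-j)B}\big)\le2(n+1)\,e^{-nE_{ex}(R,P,W)}.$$
The case $|\mathcal Y|=1$ is included by taking $a=b=0$. ∎
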